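\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\spnewtheorem*{theorem*}{Theorem}{\bfseries}{\itshape}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\spred}{\hat{\mathbf{s}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Rdet}{R_{\mathrm{det}}}
\newcommand{\Rrand}{R_{\mathrm{rand}}}

\begin{document}
\title{Scheduling with Speed Predictions: Optimal Guarantees for Every Instance and Every Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal Guarantees for Scheduling with Speed Predictions}
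\institute{}
\maketitle

\begin{abstract}
In scheduling with speed predictions, jobs are grouped into $m$ bags using only a forecast of the speeds of $m$ machines, and the bags are scheduled once the true speeds are known. Balkanski, Ou, Stein and Wei gave a $(1+\epsilon)\min\{\eta^2(1+\alpha),\,2+2/\alpha\}$ approximation for the makespan, where $\eta$ is the prediction error and $\alpha\in(0,1)$ is a parameter.

We give a polynomial-time algorithm that replaces $2+2/\alpha$ by the best robustness that any $(1+\alpha)$-consistent algorithm has on the instance at hand, for every $\alpha$. More generally, it meets, up to a factor $1+\epsilon$ and at all errors simultaneously, any nondecreasing bound $\gamma(\eta)$ that is attainable on the instance. This holds for both deterministic and randomized algorithms. In the worst case, we show that the optimal randomized robustness lies between $1/\alpha-1-2\alpha$ and $1/\alpha+9\alpha$ for $\alpha\le1/20$. We also show that the optimal deterministic trade-off can be computed to any precision, and we determine it exactly for infinitesimal jobs.
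\end{abstract}

\section{Introduction}

An algorithm with predictions receives a forecast of the part of its input that it cannot see~\cite{LV}. It is usually judged by two numbers. Its \emph{consistency} is its approximation ratio when the forecast is right, and its \emph{robustness} is its ratio when the forecast is arbitrary. These numbers say little about a forecast that is somewhat wrong, or about an instance that is easier than the worst one. Recent work on online problems therefore asks for guarantees that follow a prescribed function of the error~\cite{EADL}, or that are optimal for the particular prediction received~\cite{LCL}.

We study these questions for scheduling on uncertain machines. In the model of Stein and Zhong~\cite{SZ}, jobs are packed into bags before the number of machines is known, and a bag cannot be split afterwards. Eberle et al.~\cite{EHMNSS} extended the model to unknown speeds and gave a $(2-1/m)$-approximation for the makespan. Mina\v{r}\'ik and Sgall~\cite{MS} improved the bounds for equal and for small jobs, and Buchem, Megow and Weber~\cite{BMW} studied total completion time. When the machines are identical and their number has a known distribution, there are approximation schemes for the expected makespan~\cite{BEKSW,EL}.

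Balkanski, Ou, Stein and Wei~\cite{BOSW} added predicted speeds to the model, which gives the problem of \emph{scheduling with speed predictions} (SSP). Their main theorem is a polynomial-time $(1+\epsilon)\min\{\eta^2(1+\alpha),\,2+2/\alpha\}$ approximation, where $\eta$ is the largest factor by which a speed is mispredicted. They also showed that a deterministic $(1+\alpha)$-consistent algorithm has robustness at least $1/2+1/(2\alpha)-O(1/m)$. We know of no published improvement of either bound. The question behind this paper is the following.

\begin{center}
\emph{Can one efficient algorithm match the best possible guarantee for SSP\\ on every instance and at every prediction error?}
\end{center}

\paragraph{Our results.}
The answer is yes, up to a factor $1+\epsilon$. For given jobs and predictions, let $\Rdet(\alpha)$ be the least robustness of a $(1+\alpha)$-consistent partition of these jobs into bags. Let $\Rrand(\alpha)$ be the same quantity for random partitions.

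\begin{theorem*}[Theorems~\ref{thm:main}, \ref{thm:det} and~\ref{thm:rand} combined]
For every constant $\epsilon>0$ and every $\alpha\ge0$, SSP has a deterministic polynomial-time algorithm with approximation ratio
\[
(1+\epsilon)\min\{\eta^2(1+\alpha),\ \Rdet(\alpha)\},
\]
and a randomized one with $\Rrand(\alpha)$ in place of $\Rdet(\alpha)$. The same holds with $\eta^2(1+\alpha)$ replaced by any efficiently computable nondecreasing bound $\gamma(\eta)$ that is attainable on the instance, and with the least robustness compatible with $\gamma$. On every instance,
\[
\Rdet(\alpha)\le 2+\frac1\alpha\ \text{ for }0<\alpha\le\frac12,
\qquad
\Rrand(\alpha)\le\frac1\alpha+9\alpha\ \text{ for }0<\alpha\le\frac1{20}.
\]
\end{theorem*}

Thus any guarantee of this form that can be proved for SSP, even by an algorithm of unbounded running time or only for a class of instances, is matched up to $1+\epsilon$ by our algorithm. For $\alpha\in(1/2,1)$ we have $\Rdet(\alpha)\le4$, so the bound of~\cite{BOSW} is improved on its whole range. We complement the theorem as follows; see also Table~\ref{tab:results}.

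\begin{itemize}
\item Every randomized $(1+\alpha)$-consistent algorithm has robustness at least $1/\alpha-1-2\alpha$. For deterministic algorithms, the curve $\min\{\eta^2,1/\alpha\}$ is optimal up to a factor $1+O(\alpha)$ at every $\eta$ (Theorem~\ref{thm:lower}).
\item The worst-case deterministic trade-off, taken over all numbers of jobs and machines, can be computed to any precision (Theorem~\ref{thm:compute}).
\item For infinitesimal jobs we give the deterministic trade-off exactly, for every $\alpha$ and every $m$ (Theorem~\ref{thm:sand}).
\end{itemize}

We do not obtain a closed formula for the worst-case trade-off with general jobs. In particular, our explicit randomized bounds differ by an additive $1+O(\alpha)$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llcccc}
\toprule
 & & \multicolumn{2}{c}{Balkanski et al.~\cite{BOSW}} & \multicolumn{2}{c}{This paper}\\
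Jobs & Algorithm & Lower & Upper & Lower & Upper\\
\midrule
General & deterministic & $\frac12+\frac1{2\alpha}$ & $2+\frac2\alpha$ & $\frac1\alpha-1-2\alpha$ & $2+\frac1\alpha$\\
General & randomized & -- & $2+\frac2\alpha$ & $\frac1\alpha-1-2\alpha$ & $\frac1\alpha+9\alpha$\\
Infinitesimal & deterministic & $\frac{(1+\alpha)^2}{4\alpha}$ & $1+\frac1\alpha$ & \multicolumn{2}{c}{exact (Theorem~\ref{thm:sand})}\\
\bottomrule
\end{tabular}
\medskip
\caption{Worst-case robustness at consistency $1+\alpha$, for $0<\alpha\le1/20$.}
\label{tab:results}
\end{table}

\paragraph{Technical overview.}
SSP is a game in which the algorithm picks bags and the adversary picks speeds. We show that this game has an approximately equivalent subgame of polynomial size. Rounding speeds geometrically and discarding very slow machines are standard steps (see, e.g.,~\cite{MW}), but they leave $\Theta(\log m)$ speed classes and hence quasi-polynomially many speed vectors. We also round the \emph{number} of machines in each class, to a precision equal to the number of much faster machines that have been kept. The information needed to record the rounded numbers telescopes to $O_\epsilon(\log m)$ bits. This gives polynomially many cells, and all vectors in a cell are nearly equivalent for every set of jobs. The cells serve both players. Read as bag sizes, they give a list of partitions that nearly dominates all others. Read as speeds, they give a list of tests, namely the vector of least prediction error in each cell.

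The explicit bounds start from the idea in~\cite{BOSW} of moving the contents of lightly loaded machines to heavily loaded ones, which frees bags. We do this in one step with a divisor method of apportionment~\cite{BY}. We then show that if the resulting partition is not robust enough, the adversary's own schedule can be turned into a $5$-robust partition that is only slightly less consistent. Randomizing between the two partitions gives the bound $1/\alpha+9\alpha$. Computing an optimal worst-case ratio to any precision is in the spirit of the competitive-ratio approximation schemes of~\cite{GMMW,MW}; we do it by a reduction to Presburger arithmetic.

\section{Preliminaries}\label{sec:prelim}

An instance consists of job sizes $\p=(p_1,\dots,p_n)>\mathbf0$, with sum $P$, and predicted speeds $\spred=(\hat s_1,\dots,\hat s_m)>\mathbf0$. A \emph{partition} $\B$ divides the jobs into $m$ possibly empty bags. We write $p(B)$ for the total size of a bag and $p(\B)$ for the vector of bag sizes. After the partition is chosen, the true speeds $\s>\mathbf0$ are revealed and every bag is assigned to one machine. As in~\cite{BOSW}, the speeds are scaled so that $\max_is_i=\max_i\hat s_i$, and the prediction error is
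\[
\eta(\s)=\max_{i}\max\{s_i/\hat s_i,\ \hat s_i/s_i\}.
\]

For nonnegative vectors $\bu,\bv$, possibly of different lengths, write $\bu\preceq\bv$ if items of sizes $\bu$ can be packed into bins of capacities $\bv$. This relation is transitive. The optimal makespan of items $\bu$ on speeds $\s$ is $\opt(\bu,\s)=\min\{t:\bu\preceq t\s\}$. By transitivity,
\begin{equation}\label{eq:mono}
\begin{aligned}
\bu\preceq\kappa\bu'\ &\Longrightarrow\ \opt(\bu,\s)\le\kappa\,\opt(\bu',\s),\\
\s\preceq\kappa\s'\ &\Longrightarrow\ \opt(\bu,\s')\le\kappa\,\opt(\bu,\s).
\end{aligned}
\end{equation}
For every constant $\delta>0$, the PTAS of Hochbaum and Shmoys~\cite{HS} finds in polynomial time an assignment with makespan at most $(1+\delta)\opt(\bu,\s)$.

The ratio of a partition is $r(\B,\s)=\opt(p(\B),\s)/\opt(\p,\s)$. It does not change when $\s$ is scaled, and it lies in $[1,m]$. For a distribution $\D$ over partitions, $r(\D,\s)$ is the expected ratio; the speeds do not depend on the random choice. A partition or distribution is \emph{$C$-consistent} if its ratio at $\spred$ is at most $C$, and \emph{$R$-robust} if its ratio at every $\s$ is at most $R$. Replacing $\spred$ by $\s$ changes every makespan by a factor of at most $\eta(\s)$, so, as observed in~\cite{BOSW},
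\begin{equation}\label{eq:eta}
r(\D,\s)\le\eta(\s)^2\,r(\D,\spred).
\end{equation}

We also use the following standard reformulation~\cite{EHMNSS,MS}:
\begin{equation}\label{eq:robust}
\B\text{ is $R$-robust}\iff p(\B)\preceq R\,p(\T)\text{ for every partition }\T.
\end{equation}
For the backward direction, let $\T$ be an optimal schedule for $\s$. For the forward direction, use the speeds $p(\T)+\zeta\mathbf1$ and let $\zeta\to0$; there are only finitely many assignments. Similarly, if $\S$ is an optimal schedule for $\spred$ and $p(\B)\preceq C\,p(\S)$, then $\B$ is $C$-consistent.

\section{Limits of Consistent Algorithms}\label{sec:lower}

We begin with lower bounds, which hold regardless of running time. As in~\cite{BOSW}, the prediction consists of fast machines and many slow ones. Our instances use two job sizes, which prevents the slow machines from using their spare capacity.

\begin{theorem}\label{thm:lower}
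Let $\alpha\in(0,1/2)$.
\begin{enumerate}
\item[(a)] Every randomized $(1+\alpha)$-consistent algorithm has robustness at least $1/\alpha-1-2\alpha$.
\item[(b)] For every $\eta\ge1$, every deterministic $(1+\alpha)$-consistent algorithm has ratio at least $(1-\alpha)\min\{\eta^2,1/\alpha-1\}$ on some input with error at most $\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k\ge1$, $H\ge2$ and $1/y$ be positive integers, and let $N=kH/y$. There are $k$ fast machines of predicted speed $H$ and $N$ slow machines of predicted speed $1$. There are $N$ jobs of size $1$ and $N$ jobs of size $y$. Then $\opt(\p,\spred)=1$. All jobs can also be put on the slow machines with load $1+y$ each.

Suppose that $r(\B,\spred)<1+y$. In an optimal assignment of the bags for $\spred$, let fast machine $i$ have $n_i$ nonempty bags and load $W_i$. All loads are multiples of $y$, so each slow machine has load at most $1$. At most $N+k-\sum_in_i$ slow machines have a nonempty bag, and the total size is $N+kH$. Hence
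\begin{equation}\label{eq:count}
\sum_{i=1}^k(W_i-n_i+1)\ge kH.
\end{equation}

(a) Take $k=1$ and $1/y=\lceil1/(2\alpha)\rceil-1$. Then $y>2\alpha$ and $1/(1+y)\ge1-2\alpha$. Let $h=1/H\le y-2\alpha$. The random variable $a=r(\B,\spred)-1$ has mean at most $\alpha$. If $a<y$, then \eqref{eq:count} and $W_1\le(1+a)H$ give $n_1\le aH+1$. So some bag has size at least
\[
\frac{W_1}{n_1}\ge1+\frac{H-1}{n_1}\ge1+\frac{1-h}{a+h}\ge f(a):=1+\frac{(1-h)(2\alpha+h-a)}{(\alpha+h)^2},
\]
where the last step bounds a convex function by its tangent at $\alpha$. When all true speeds are $1$, it follows that $r(\B,\mathbf1)\ge f(a)/(1+y)$. This inequality also holds if $a\ge y$, because then $f(a)\le1$. Since $f$ is affine and decreasing, the expected ratio is at least $f(\alpha)/(1+y)$. As $H\to\infty$, this tends to $(1+1/\alpha)/(1+y)\ge1/\alpha-1-2\alpha$.

(b) Take $H=1/y=\lceil1/\alpha\rceil-1$ and $k=H(H+1)$. Then $y>\alpha$, so \eqref{eq:count} applies, and $W_i\le(1+\alpha)H<H+1$. Each term of \eqref{eq:count} is therefore less than $H+1$. A term is at most $H-y$ unless $n_i=1$ and $W_i\ge H$. If $u$ machines satisfy the latter condition, then $u-(k-u)y\ge0$, so $u\ge H$. Thus at least $H$ bags have size at least $H$.

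By decreasing $\eta$ if necessary, assume $\eta^2\le H$. Give the slow machines true speed $\eta$, one fast machine speed $H$, and the other fast machines speed $H/\eta$. The error is $\eta$, and $\opt(\p,\s)\le(1+y)/\eta$. A bag of size at least $H$ takes time at least $\eta$ on every machine except the fastest. Putting all such bags on the fastest machine takes time at least $H\ge\eta$. The ratio is thus at least $\eta^2/(1+y)\ge(1-\alpha)\eta^2$. Since $H\ge1/\alpha-1$, the claim follows.\qed
\end{proof}

\section{The Algorithm}\label{sec:alg}

The input is rational. Besides the instance, it contains a \emph{target}: a nondecreasing function $\gamma:[1,\infty)\to[1,\infty]$ that can be evaluated in polynomial time at rational points. A partition or distribution \emph{meets} $\gamma$ if its ratio at every $\s$ is at most $\gamma(\eta(\s))$. In this section all speed vectors are scaled to have maximum $1$.

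Fix a rational $\epsilon\in(0,1)$ and put
\[
\delta=\epsilon/42,\qquad\kappa=1+3\delta,\qquad x_k=(1+\delta)^{-k},\qquad d=2+\lceil2\log_{1+\delta}(1/\delta)\rceil.
\]
Let $L$ be the least integer with $x_L\le\delta/m$. The \emph{classes} are $I_0=\{1\}$, the intervals $I_k=[x_k,x_{k-1}]$ for $1\le k\le L$, and $I_{L+1}=[0,x_L]$.

\paragraph{Signatures and cells.}
For nonnegative integers $q=(q_0,\dots,q_L)$, define recursively
\[
\Delta_k=1+N_{k-d},\qquad N_k=N_{k-1}+q_k\Delta_k,
\]
where $N_k=0$ for $k<0$. We call $q$ a \emph{signature} if $q_0\ge1$ and $N_L\le m$. Its \emph{core} $\bv_q$ is the vector with $q_k\Delta_k$ entries equal to $x_k$ for each $0\le k\le L$. Its \emph{cell} is the set of vectors in $[0,1]^m$ whose entries can be labeled, each by a class that contains it, so that the number $\mu_k$ of entries labeled $k$ satisfies
\begin{equation}\label{eq:cell}
q_k\Delta_k\le\mu_k<(q_k+1)\Delta_k\qquad(0\le k\le L).
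\end{equation}

Algorithm~\ref{alg:main} builds one partition and one test vector for each signature, and solves the resulting finite game. In the scheduling stage we run the PTAS with accuracy $\delta$.

\begin{algorithm}[t]
\caption{\textsc{Partition-by-Cells}}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} job sizes $\p$, predictions $\spred$, target $\gamma$, accuracy $\epsilon$
\For{each signature $q$}
\State $\B_q\gets$ a $(1+\delta)$-approximate schedule of $\p$ on speeds $\bv_q$, padded to $m$ bags
\State $\bt_q\gets$ a positive vector of least error $\eta$ in the cell of $q$
\EndFor
\State For all $q,q'$, compute $A_{qq'}$ with $r(\B_q,\bt_{q'})/\kappa^2\le A_{qq'}\le r(\B_q,\bt_{q'})$\label{li:est}
\State Minimize $R$ over probability vectors $w$ (unit vectors in the deterministic version) subject to\label{li:lp}
\Statex \hspace{2em}$\sum_qw_qA_{qq'}\le\kappa^2\min\{\gamma(\eta(\bt_{q'})),R\}$ for all $q'$
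\State \textbf{if} this is infeasible \textbf{then} report that $\gamma$ cannot be met
\State \textbf{else return} $\B_q$ with probability $w_q$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the algorithm}

We first show that there are few cells and that each is close to its core (Lemma~\ref{lem:net}). We then show that neither player loses much by using only the listed strategies (Lemmas~\ref{lem:bags} and~\ref{lem:tests}).

\begin{lemma}\label{lem:net}
\begin{enumerate}
\item[(i)] Every vector in $[0,1]^m$ with maximum $1$ lies in some cell.
\item[(ii)] If $\s$ lies in the cell of $q$, then $\bv_q\preceq\s\preceq\kappa\bv_q$.
\item[(iii)] There are at most $(m+1)^{2d}\,2^{L+1}=(m+1)^{O(\epsilon^{-1}\log(2/\epsilon))}$ signatures.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Label one maximal entry by $0$, and label every other entry by any class containing it. Set $q_k=\lfloor\mu_k/\Delta_k\rfloor$ for $k=0,\dots,L$ in turn. Then \eqref{eq:cell} holds, $q_0=\mu_0\ge1$, and $N_L\le\sum_k\mu_k\le m$.

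(ii) By \eqref{eq:cell}, each entry $x_k$ of the core can be matched to its own entry of $\s$ with label $k$. That entry lies in $[x_k,(1+\delta)x_k]$, so $\bv_q\preceq\s$.

For the other relation, view the core as bins and put each matched entry of $\s$ into its partner. For $k\le L$, at most $\Delta_k-1=N_{k-d}$ entries with label $k$ remain. There are exactly $N_{k-d}$ bins of classes $j\le k-d$, so we can put at most one of these entries into each such bin. Over all $k$, a bin of class $j$ receives in this way at most
\[
\sum_{k\ge j+d}x_{k-1}=\frac{(1+\delta)^{2-d}}{\delta}\,x_j\le\delta x_j.
\]
The entries with label $L+1$ have total size at most $mx_L\le\delta$, and we put them into one bin of class $0$. Each bin of class $j$ now holds at most $(1+3\delta)x_j$.

(iii) We have $(1+q_k)\Delta_k=1+N_{k-d}+q_k\Delta_k\le1+N_k$. Therefore
\[
\prod_{k=0}^L(1+q_k)\le\prod_{k=0}^L\frac{1+N_k}{1+N_{k-d}}=\prod_{k=L-d+1}^{L}(1+N_k)\le(m+1)^d.
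\]
So the number of signatures is at most
\[
(m+1)^{2d}\sum_{q}\prod_{k=0}^L(1+q_k)^{-2}\le(m+1)^{2d}\Big(\sum_{i\ge1}i^{-2}\Big)^{L+1}\le(m+1)^{2d}\,2^{L+1}.
\]
Finally, $d=O(\delta^{-1}\log(1/\delta))$ and $L=O(\delta^{-1}\log(m/\delta))$.\qed
\end{proof}

The next lemma applies the cells to bag sizes.

\begin{lemma}\label{lem:bags}
For every partition $\B$ there is a signature $q$ such that $r(\B_q,\s)\le\kappa^2r(\B,\s)$ for all $\s$.
\end{lemma}

\begin{proof}
Let $\bb=p(\B)$, let $\beta$ be its largest entry, and let $\bb/\beta$ lie in the cell of $q$. Then $\p\preceq\bb\preceq\kappa\beta\bv_q$, so $\opt(\p,\bv_q)\le\kappa\beta$. Hence $p(\B_q)\preceq(1+\delta)\kappa\beta\bv_q\preceq\kappa^2\bb$, and \eqref{eq:mono} gives the claim.\qed
\end{proof}

Now we apply the cells to speeds.

\begin{lemma}\label{lem:tests}
The vectors $\bt_q$ exist and can be computed in polynomial time. For every speed vector $\s$ there is a signature $q$ such that $\eta(\bt_q)\le\eta(\s)$ and $r(\B,\s)\le\kappa^2r(\B,\bt_q)$ for all $\B$.
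\end{lemma}

\begin{proof}
If machine $i$ has label $k$, its error is minimized by the point of $I_k$ closest to $\hat s_i$. This point is positive; let $e_{ik}$ be its error. It remains to find a labeling that satisfies \eqref{eq:cell} and minimizes the largest $e_{ik}$ used. A labeling satisfying \eqref{eq:cell} exists because $N_L\le m$. For each of the $m(L+2)$ candidate values, feasibility is a bipartite flow problem with lower and upper bounds. The resulting vector has maximum $1$ because $q_0\ge1$.

Let $\s$ lie in the cell of $q$. Then $\eta(\bt_q)\le\eta(\s)$. Lemma~\ref{lem:net}(ii) gives $\bt_q\preceq\kappa\s$ and $\s\preceq\kappa\bt_q$. By \eqref{eq:mono}, $\opt(p(\B),\s)\le\kappa\,\opt(p(\B),\bt_q)$ and $\opt(\p,\bt_q)\le\kappa\,\opt(\p,\s)$.\qed
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every constant $\epsilon\in(0,1)$, Algorithm~\ref{alg:main} runs in polynomial time. Suppose that some partition meets the target $\gamma$, and let $R^*$ be the least robustness of such a partition. Then, for all true speeds $\s$, the deterministic version has makespan at most
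\[
(1+\epsilon)\min\{\gamma(\eta(\s)),R^*\}\cdot\opt(\p,\s).
\]
The same holds for the expected makespan of the randomized version, with distributions in place of partitions. In particular, for $\gamma(\eta)=\eta^2(1+\alpha)$ the hypothesis always holds, and $R^*$ is $\Rdet(\alpha)$ or $\Rrand(\alpha)$, respectively.
\end{theorem}

\begin{proof}
The signatures can be listed by depth-first search, since every valid prefix extends by zeros to a signature. By Lemma~\ref{lem:net}(iii) there are polynomially many. In Line~\ref{li:est}, run the PTAS on the bags and on the jobs, and divide the quotient of the two makespans by $1+\delta$. Line~\ref{li:lp} is a linear program in the randomized version and an enumeration in the deterministic one.

Take a partition or distribution that meets $\gamma$ and is $R^*$-robust. Replace each partition in its support by the one given by Lemma~\ref{lem:bags}. This yields a feasible solution of Line~\ref{li:lp} with $R=R^*$. So the algorithm finds a solution $w$ with $R\le R^*$.

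Given $\s$, let $q'$ be as in Lemma~\ref{lem:tests}. Since $\gamma$ is nondecreasing,
\[
\sum_qw_q\,r(\B_q,\s)\le\kappa^2\sum_qw_q\,r(\B_q,\bt_{q'})\le\kappa^4\sum_qw_qA_{qq'}\le\kappa^6\min\{\gamma(\eta(\s)),R^*\}.
\]
The scheduling stage costs one more factor $\kappa$, and $\kappa^7\le e^{\epsilon/2}\le1+\epsilon$.

By \eqref{eq:eta}, meeting the target $\eta^2(1+\alpha)$ is the same as being $(1+\alpha)$-consistent. An optimal schedule for $\spred$ has this property.\qed
\end{proof}

\begin{remark}
The definition of the error is used only to compute $\bt_q$. For the $\ell_1$ error $\sum_i|s_i-\hat s_i|$, which~\cite{BOSW} proposed for future study, that step is a minimum-cost flow problem. The guarantee for a general target $\gamma$ therefore holds for this error as well.
\end{remark}

\section{The Worst-Case Trade-off}\label{sec:worst}

We now bound $\Rdet$ and $\Rrand$ on all instances. By Theorem~\ref{thm:main}, it suffices to show that good partitions exist.

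\subsection{Apportioning the bags}

\begin{lemma}\label{lem:apportion}
Let $\S$ be a partition with sizes $\ell_1,\dots,\ell_m$, and let $a\in(0,1]$. There are a number $c>0$ and a partition $\B^a$ whose bags form $m$ groups, group $i$ having $n_i\ge0$ bags of total size $W_i$, such that:
\begin{enumerate}
\item[(i)] $W_i\le(1+a)\ell_i$ for all $i$, and so $p(\B^a)\preceq(1+a)p(\S)$;
\item[(ii)] if $n_i\ge1$, then $W_i\ge\ell_i\ge(1+(n_i-1)/a)c\ge n_ic$, and so $P\ge mc$;
\item[(iii)] $p(B)-p_j\le(1+1/a)c$ for every bag $B$ and every job $j\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $i$ of $\S$ makes the bids $\ell_i/(1+k/a)$ for $k=0,1,2,\dots$. The $m$ largest bids win, with ties broken arbitrarily. Let $c$ be the smallest winning bid and $n_i$ the number of winning bids of set $i$. Then $\ell_i\le(1+n_i/a)c$ for all $i$, and $\ell_i\ge(1+(n_i-1)/a)c$ if $n_i\ge1$.

The sets with $n_i=0$ have size at most $c$. Since $\sum_in_i=m$, there are $\sum_{i:n_i\ge1}(n_i-1)$ of them. Add $n_i-1$ of them to each set $i$ with $n_i\ge1$. The resulting size satisfies
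\[
\ell_i\le W_i\le\ell_i+(n_i-1)c\le\min\{(1+a)\ell_i,\ n_i(1+1/a)c\}.
\]
This proves (i) and (ii). Split these jobs into $n_i$ bags by taking them in nonincreasing order of size and adding each to a currently smallest bag. The last job added to a bag is its smallest, and before that addition the bag had size at most $W_i/n_i$. This proves (iii).\qed
\end{proof}

\paragraph{Placing the bags.}
To verify \eqref{eq:robust}, we use the following procedure, which extends the treatment of single-job bags in~\cite{EHMNSS,BOSW}. Let $\T$ have sizes $\sigma_1,\dots,\sigma_m$, and give machine $i$ capacity $R\sigma_i$. Suppose that every bag $B$ larger than a threshold $A_0$ contains a job $j$ with $p(B)\le Rp_j$. Put each such bag on the machine that holds this job in $\T$; no capacity is exceeded. Then take the other bags in nonincreasing order of size and put each wherever it fits.

Suppose that the procedure fails at a bag of size $A\le A_0$. Then every bag placed so far has size at least $A$, and every machine has remaining capacity less than $A$. If $V_0$ is the total size placed, then
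\begin{equation}\label{eq:fail}
(R-1)P\le RP-V_0<mA.
\end{equation}

For the rest of this subsection and the next, scale the jobs so that $c=1$ whenever a partition $\B^a$ is analyzed. For $\B^a$, the threshold $A_0=Rz$ is valid whenever $z\ge1$ and
\begin{equation}\label{eq:Rz}
R\ge1+(1+1/a)/z.
\end{equation}
Indeed, if $p(B)>Rz$ and $j\in B$, then Lemma~\ref{lem:apportion}(iii) gives $p(B)-p_j\le(R-1)z$. Hence $p_j>z$, and so $p(B)\le Rp_j$.

\begin{theorem}\label{thm:det}
For $0<\alpha\le1/2$, every instance has $\Rdet(\alpha)\le2+1/\alpha$.
\end{theorem}

\begin{proof}
Let $\S$ be optimal for $\spred$, so that $\B^\alpha$ is $(1+\alpha)$-consistent. Put $t=1/\alpha\ge2$, $R=2+t$ and $z=1$. Suppose that the procedure fails at size $A\le R$. Let $V_i$ be the total size of the bags of group $i$ that have been placed. If $V_i=0$, then $RW_i-V_i\ge Rn_i\ge n_iA$. Otherwise $W_i\ge A$, and Lemma~\ref{lem:apportion}(ii) together with $t^2\ge t+2\ge A$ gives
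\[
RW_i-V_i\ge W_i+tW_i\ge A+(n_i-1)t^2\ge n_iA.
\]
Summing over $i$ contradicts \eqref{eq:fail}.\qed
\end{proof}

\subsection{A randomized partition}

The next lemma is the main step. It converts a schedule $\T$ on which $\B^a$ does badly into a partition of constant robustness.

\begin{lemma}\label{lem:dichotomy}
Let $a\in(0,1/4]$, $y\in[0,1]$ and $R=\max\{20,\ 1+(1+1/a)/(1+y)\}$. Then $\B^a$ is $R$-robust, or some $5$-robust partition $\B'$ satisfies $p(\B')\preceq(1+y)p(\S)$.
\end{lemma}

\begin{proof}
Let $z=1+y\le2$, so that \eqref{eq:Rz} holds. Suppose that $\B^a$ is not $R$-robust. Then, for some $\T$, the procedure fails at a size $A\le Rz$. From \eqref{eq:fail} and $P\ge m$ we get $A>19$ and $P<3m$. Call the placed bags and the failed bag \emph{big}, and let $V\le P$ be their total size.

\smallskip\noindent\emph{Few jobs are in long sets.}
Call a set of $\T$ \emph{long} if its size exceeds $z$, and let $F$ be the total size of the long sets. The machine of a long set has capacity more than $A$, so it has received a bag and has load at least $A$. Its remaining capacity is less than $A$, so its capacity is less than twice its load. Hence
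\begin{equation}\label{eq:F}
F\le2V/R\le V/10\le m/2.
\end{equation}

\smallskip\noindent\emph{Cutting $\T$ into pieces.}
Call a job \emph{large} if its size exceeds $z$. All large jobs lie in long sets. Each set that is not long forms one \emph{piece}. In each long set, split the jobs that are not large into pieces of size at most $z$ by next-fit. Two consecutive pieces have total size more than $z\ge1$, so jobs of total size $u$ yield at most $1+2u$ pieces. If there are $g$ pieces and $h$ large jobs overall, then
\[
g+2h\le m+2F\le2m.
\]
Let $e=\max\{0,g+h-m\}$. The last display gives $e\le2F$ and $2e\le g$. Form $\B'$ by merging $2e$ pieces into $e$ pairs, and by making each other piece and each large job a bag of its own. This uses $g+h-e\le m$ bags.

Every bag of $\B'$ is a single job or has size at most $4$. So the placement procedure applies to $\B'$ with factor $5$ and threshold $4$, for any partition in place of $\T$. By \eqref{eq:fail}, a failure would imply $4P<4m$, which is false. Thus $\B'$ is $5$-robust.

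\smallskip\noindent\emph{Packing $\B'$ into $z\,p(\S)$.}
Put each large job on the machine that holds it in $\S$. Let $F_i$ be their total size on machine $i$, so that $\sum_iF_i\le F$. Within capacity $z\ell_i$, machine $i$ still has room for $k_i=\lfloor\ell_i-F_i\rfloor$ slots of size $z$. Since $F_i=0$ or $F_i>1$, we have $k_i\ge\lfloor\ell_i\rfloor-2F_i$.

Let $G$ be the set of groups of $\B^a$ that contain a big bag. By Lemma~\ref{lem:apportion}(i), $\ell_i\ge\frac45A>8$ for $i\in G$, and $\sum_{i\in G}\ell_i\ge\frac45V$. By Lemma~\ref{lem:apportion}(ii), $\lfloor\ell_i\rfloor\ge n_i$ for all $i$, and for $i\in G$ we have
\[
\lfloor\ell_i\rfloor-n_i\ge(\ell_i-1)-(1+\ell_i/4)\ge\ell_i/2.
\]
Using \eqref{eq:F}, we obtain
\begin{align*}
\sum_ik_i&\ge m+\tfrac25V-2F\ge m+2F\ge g,\\
\sum_{i\in G}\lfloor k_i/2\rfloor&\ge\sum_{i\in G}\Big(\frac{\ell_i-F_i}2-1\Big)\ge\frac38\sum_{i\in G}\ell_i-\frac F2\ge\frac{3}{10}V-\frac F2\ge2F\ge e.
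\end{align*}
By the second line, each merged pair can be given two slots on one machine. By the first line, enough slots remain for the other pieces.\qed
\end{proof}

Taking $a=y=\alpha$ would already improve Theorem~\ref{thm:det} by $1$ for $\alpha\le1/19$. Randomization lets us use values of $y$ up to $2\alpha$, which gains almost another unit.

\begin{theorem}\label{thm:rand}
For $0<\alpha\le1/20$, every instance has $\Rrand(\alpha)\le1/\alpha+9\alpha$.
\end{theorem}

\begin{proof}
Let $\S$ be optimal for $\spred$. Let $y^*\ge0$ be the least number such that some $5$-robust partition $\B'$ satisfies $p(\B')\preceq(1+y^*)p(\S)$, and let $y^*=\infty$ if there is none. Suppose that $0<a\le\min\{\alpha,y^*/2\}$. For every $y<2a$, the second alternative of Lemma~\ref{lem:dichotomy} is impossible. Letting $y\uparrow2a$ shows that $\B^a$ has robustness at most
\begin{equation}\label{eq:2a}
\max\Big\{20,\ 1+\frac{1+1/a}{1+2a}\Big\}=\frac1a+\frac{2a}{1+2a}\le\frac1a+2\alpha.
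\end{equation}
If $y^*\le\alpha$, use $\B'$. If $y^*\ge2\alpha$, use $\B^\alpha$. In both cases we are done.

Otherwise, put $\theta=2\alpha/y^*-1\in(0,1)$ and $a=y^*/2=\alpha/(1+\theta)$. Use $\B'$ with probability $\theta$ and $\B^a$ with probability $1-\theta$. The consistency is at most $1+\theta y^*+(1-\theta)y^*/2=1+\alpha$. By \eqref{eq:2a}, the robustness is at most
\[
5\theta+\frac{1-\theta^2}{\alpha}+2\alpha\le\frac1\alpha+\frac{25}{4}\alpha+2\alpha\le\frac1\alpha+9\alpha.
\]
\qed
\end{proof}

\subsection{Computing the trade-off}

Call a pair $(C,R)$ \emph{achievable} if every instance, with any number of jobs and machines, has a partition that is $C$-consistent and $R$-robust. Although we have no formula for the set of achievable pairs, it can be approximated arbitrarily well. The proof is in Appendix~\ref{app:compute}.

\begin{theorem}\label{thm:compute}
There is an algorithm that, given rationals $C,R\ge1$ and $\epsilon>0$, correctly reports either that $(C,R)$ is not achievable or that $((1+\epsilon)C,(1+\epsilon)R)$ is achievable.
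\end{theorem}

\section{A Special Case: Infinitesimal Jobs}\label{sec:sand}

For infinitesimal jobs there is an exact formula. Here a partition is any vector $b_1\ge\dots\ge b_m\ge0$ with sum $1$, and the optimal makespan is $1/\sum_is_i$.

\begin{theorem}\label{thm:sand}
Let $m\ge2$, $\alpha\ge0$, $R\ge1$ and $A_k=R(1-(1-1/m)^k)$. For infinitesimal jobs on $m$ machines, a deterministic $(1+\alpha)$-consistent and $R$-robust algorithm exists if and only if
\[
A_m\ge1\qquad\text{and}\qquad\alpha\ge\max_{0\le k<m}\frac{k(1-A_k)}{m-k}.
\]
\end{theorem}

The condition $A_m\ge1$ is the tight bound without predictions from~\cite{EHMNSS}. Requiring both conditions for all $m$ gives
\[
R\ge\frac{e}{e-1}\qquad\text{and}\qquad\alpha\ge\sup_{0\le\tau<1}\frac{\tau\,(1-R(1-e^{-\tau}))}{1-\tau}.
\]
In particular, the optimal robustness is $(1+o(1))/(4\alpha)$ as $\alpha\to0$.

\begin{proof}
Write $S_j=b_1+\dots+b_j$ and $\theta=1-1/m$. A partition is $R$-robust if and only if
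\begin{equation}\label{eq:sand}
b_j\le(R-S_{j-1})/m\qquad\text{for all }j.
\end{equation}
Both directions follow arguments in~\cite{EHMNSS,MS}. If \eqref{eq:sand} holds and the capacities sum to $R$, then some machine has room for bag $j$ after the earlier bags are placed. If \eqref{eq:sand} fails at $j$, the capacities $(S_j,b_j,\dots,b_j)$ sum to more than $R$. After they are scaled down to sum $R$, the $j$ largest bags do not fit.

\smallskip\noindent\emph{Necessity.}
By induction, \eqref{eq:sand} gives $S_j\le A_j$, so $A_m\ge1$. Suppose that $\alpha<kc$ for some $k<m$, where $c=(1-A_k)/(m-k)$. Then $c'=(1+\alpha-A_k)/m$ satisfies $0<c'<c$. The increments $A_j-A_{j-1}$ are decreasing and $c\le(A_m-A_k)/(m-k)$, so each of the first $k$ increments is at least $c'$.

Predict speeds proportional to $(A_k+c',c',\dots,c')$. This vector has sum $1+\alpha$, so a $(1+\alpha)$-consistent partition must pack into it. If $j$ bags go to the first machine, the total size packed is at most
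\[
\min\{A_j,A_k+c'\}+(m-j)c'\le A_k+(m-k)c'<1,
\]
a contradiction.

\smallskip\noindent\emph{Sufficiency.}
Give the machines capacities proportional to $\spred$ with sum $1+\alpha$, and write $D_j=R-S_j$. In step $j=1,\dots,m$, choose a machine with the largest remaining capacity. Give it a bag whose size $b_j$ is the minimum of that capacity and $D_{j-1}/m$. The sizes are nonincreasing and satisfy \eqref{eq:sand}. If $S_m\ge1$, we shrink the last bags until the sum is $1$, and we are done.

Suppose that $S_m<1$. Call step $j$ \emph{closing} if $b_j<D_{j-1}/m$, and let $k$ be the number of other steps. Then $k<m$, since otherwise $S_m=A_m\ge1$. The total remaining capacity stays positive, so the $m-k$ closing steps fill $m-k$ distinct machines.

Let $t_i$ be the number of non-closing steps after step $i$. Let $j$ be the last closing step, and put $c=b_j\theta^{t_j}$. A non-closing step $i$ has $D_i=\theta D_{i-1}$, and hence $b_{i+1}\le\theta b_i$ if $i<m$. So $b_i\theta^{t_i}\ge c$ for every closing step $i$, and
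\[
D_m=R\theta^k-\sum_{i\text{ closing}}b_i\theta^{t_i}\le R\theta^k-(m-k)c.
\]
Since $D_m>R-1$, this gives $c<(1-A_k)/(m-k)$.

Put $g=R-1-\alpha$, so that the total remaining capacity after step $i$ is $D_i-g$. Since step $j$ is closing, $D_{j-1}-g\le mb_j<D_{j-1}$, and so $g>0$. After step $j$, at most $k$ machines have capacity left, each at most $b_j$. Thus $D_j\le g+kb_j$ and
\[
R-1<D_m=\theta^{t_j}D_j\le g+kc.
\]
Hence $\alpha<kc\le k(1-A_k)/(m-k)$, contrary to the hypothesis.\qed
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:compute}}\label{app:compute}

We use the decidability of Presburger arithmetic, the first-order theory of the nonnegative integers with addition and order~\cite{Pres}.

Say that $(C,R)$ \emph{holds} for a job list and a number $m$ if, for every partition $\S$, some $R$-robust partition $\B$ satisfies $p(\B)\preceq C\,p(\S)$. By the argument given for \eqref{eq:robust}, a pair is achievable if and only if it holds for all job lists and all $m$.

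Choose $\delta\le1/8$ with $1/\delta$ an integer and $(1+\delta)^2(1+11\delta)\le1+\epsilon$. Put $M=\delta^{-3}$, $M'=(2+1/\delta)M$ and $Q=M'/\delta$. Call a job list \emph{bounded} if its sizes are integers in $[1,M]$ and $P\le Mm$. Call a partition \emph{simple} if all its sets except the first have size at most $Q$. Put $C'=(1+\delta)C$ and $R'=(1+\delta)R$, and let $\Phi$ be the following statement.

\begin{quote}
For every $m$, every bounded job list and every simple partition $\S$, there is a partition $\B$ with bags of size at most $M'$ such that $p(\B)\preceq C'p(\S)$ and $p(\B)\preceq R'p(\T)$ for every simple partition $\T$.
\end{quote}

\paragraph{The statement $\Phi$ is decidable.}
A bounded job list is given by $M$ multiplicities. A set of size at most $Q$ has one of finitely many compositions. So $\B$ is described by the multiplicities of these compositions, and a simple partition by such multiplicities together with the job counts of its first set. In the packing relations, every bin except the first has capacity at most $\max\{C',R'\}Q$, and so it holds one of finitely many multisets of positive bag sizes. A packing is described by the multiplicities of these patterns and one linear inequality for the first bin. The number of variables is fixed, and all constraints are linear with rational coefficients. Thus $\Phi$ is a Presburger sentence that we can construct and decide.

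\paragraph{If $(C,R)$ is achievable, then $\Phi$ is true.}
Given $\S$, take an $R$-robust partition $\B$ with $p(\B)\preceq C\,p(\S)$. Apply Lemma~\ref{lem:apportion} to $\B$ with $a=\delta$. The new partition packs into $(1+\delta)p(\B)$, and its bags have size at most $M+(1+1/\delta)P/m\le M'$.

\medskip
It remains to assume $\Phi$ and show that $(C'',R'')=(1+\delta)(1+11\delta)(C',R')$ is achievable. We extend the class of job lists in three steps.

\paragraph{Step 1: bounded lists.}
Given a partition $\T$, merge all its sets of size more than $Q$ into one. After reordering and padding with empty sets, this gives a simple partition $\T^\circ$. Suppose that bags of size at most $M'$ pack into $K\,p(\T^\circ)$, where $K\ge1$. Distribute the bags of the merged set over the original sets, filling each until it has at least $K$ times its size or the bags run out. The overflow is at most $M'=\delta Q$ per set, so the bags pack into $(1+\delta)K\,p(\T)$. Applying this to $\S$ and to every $\T$ shows that $(1+\delta)(C',R')$ holds for all bounded lists.

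\paragraph{Step 2: lists with $\max_jp_j\le P/(\delta m)$.}
Scale so that $P=m$. Group the jobs smaller than $\delta$ into \emph{regular} blocks with sizes in $[\delta,2\delta)$ and at most one \emph{exceptional} block smaller than $\delta$. Treat the blocks as jobs, and round all sizes up to multiples of $\delta^2$.

We claim that every partition $\T$ of the old jobs can be turned into a partition of the new jobs in which each set grows by a factor of at most $1+11\delta$. Remove the jobs smaller than $\delta$. Add regular blocks to each set as long as its old size is not exceeded. If regular blocks remain, every set is within $2\delta$ of its old size, so the remaining blocks have total size at most $2\delta m$. The sets of old size at least $1/2$ have total old size at least $m/2$. Give each of them further blocks until it has gained $4\delta$ times its old size or the blocks run out. This places all regular blocks, and each set is at most $1+8\delta$ times its old size. Rounding costs a factor $1+\delta$. The exceptional block has rounded size at most $\delta$, and we add it to a set of old size at least $1$. Since $(1+8\delta)(1+\delta)+\delta\le1+11\delta$, the claim follows.

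In units of $\delta^2$, the new sizes are at most $M$ and sum to at most $(1+11\delta)m/\delta^2\le Mm$, so the new list is bounded. Every partition of the new jobs gives a partition of the old jobs with no larger sizes. By Step~1 and the claim, $(C'',R'')$ holds for the old list.

\paragraph{Step 3: all lists.}
We use induction on the number of jobs; the empty list is trivial. By Step~2, we may assume that some job $j$ has $p_j>P/(\delta m)$. Delete $j$ from the list and from $\S$, and let $\B$ be the partition given by induction. Its smallest bag has size at most $P/m<\delta p_j$. Add $j$ to this bag, which then has size at most $(1+\delta)p_j$.

For any partition $\T$ of all the jobs, the other bags pack into $R''$ times the sizes of $\T$ with $j$ deleted. Since $R''\ge1+\delta$, the bag containing $j$ fits into the additional capacity $R''p_j$ of the set that contains $j$. The same argument applies to $\S$ and $C''$. So $(C'',R'')$ is achievable.

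\medskip
The algorithm decides $\Phi$. If $\Phi$ is false, then $(C,R)$ is not achievable. If $\Phi$ is true, then $(C'',R'')$ is achievable, and hence so is $((1+\epsilon)C,(1+\epsilon)R)$.\qed

\end{document}
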